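# A short proof of the functional limit theorem for α-characteristic polynomials of Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koehler and Leung proved that the α-characteristic polynomial of a Wigner matrix, divided by its mean, converges to the Wick exponential of a Gaussian analytic function. We give a short, self-contained proof, with the same moment assumptions and on the same domain. It rests on two three-term recurrences. The first follows from one Parseval count and produces the exponential; Gaussianity then follows because the mean is one. The second is deterministic and is handled by one Cauchy–Schwarz estimate.

## 1. The theorem and what is new

### Statement

Let $M_n=n^{-1/2}(W_{ij})_{i,j\le n}$ be Hermitian, with independent entries on and above the diagonal. The $W_{ii}$ are i.i.d., real and centred, with variance $v<\infty$. The $W_{ij}$, $i<j$, are i.i.d. with
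$$\mathbb E W_{12}=0,\qquad \mathbb E|W_{12}|^2=1,\qquad \mathbb E W_{12}^2=\theta\in\mathbb C,\qquad \kappa:=\operatorname{Var}|W_{12}|^2<\infty .$$
Writing $\operatorname{cyc}(\pi)$ for the number of cycles of $\pi$, put
$$p_n(\alpha,z)=\sum_{\pi\in\mathfrak S_n}\alpha^{n-\operatorname{cyc}(\pi)}\prod_{i=1}^n(zI-M_n)_{i,\pi(i)} .$$

Let $\mu_{\rm sc}$ be the semicircle law on $[-2,2]$. For $z\notin\Sigma_\alpha:=\sqrt{-\alpha}\,[-2,2]$, let
$$g(\alpha,z)=\int\frac{d\mu_{\rm sc}(x)}{z-\sqrt{-\alpha}\,x}=\int\frac{z\,d\mu_{\rm sc}(x)}{z^2+\alpha x^2}.$$
The second formula shows that $g$ is jointly holomorphic. At $\alpha=-1$ it is the usual Stieltjes transform, which satisfies $z=g+1/g$ and $0<|g|<1$. By scaling (and since $g(0,z)=1/z$),
$$z=1/g-\alpha g,\qquad |\alpha g^2|<1. \tag{1}$$
Define the open set
$$\mathcal D=\{(\alpha,z)\in\mathbb C^2: z\notin\Sigma_\alpha,\ |\alpha g(\alpha,z)|<1\}.$$
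By (1), it contains every $(\alpha,z)$ with $|\alpha|\le1$ and $z\notin\Sigma_\alpha$.

Let $\rho_\ell$ be the average of $\theta^{e(\pi)}\bar\theta^{\,\ell-e(\pi)}$ over the cyclic permutations $\pi$ of $[\ell]=\{1,\dots,\ell\}$, where $e(\pi)=\#\{i:i<\pi(i)\}$. It is real, because inverting $\pi$ conjugates the term. Let $G_\ell\sim N(0,\sigma_\ell^2)$ be independent, with
$$\sigma_1^2=v,\qquad \sigma_2^2=\kappa/2,\qquad \sigma_\ell^2=(1+\rho_\ell)/\ell\quad(\ell\ge3).$$
For a complex sequence $w=(w_\ell)_{\ell\ge1}$ put $\|w\|^2=\sum\sigma_\ell^2|w_\ell|^2$. When this is finite, put
$$G(w)=\sum w_\ell G_\ell,\qquad c(w)=\sum\sigma_\ell^2w_\ell^2 .$$
Let $w(\alpha,u)$ be the sequence $w_\ell=(-1)^\ell\alpha^{\ell-1}u^\ell$. Since the $\sigma_\ell$ are bounded, $\|w(\alpha,u)\|$ is finite and continuous on $\{|\alpha u|<1\}$. For $s=(\alpha,z)\in\mathcal D$ set
$$w^s=w(\alpha,g(s)),\qquad \Psi(s)=\exp\bigl(G(w^s)-\tfrac12c(w^s)\bigr).$$
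Almost surely these series converge locally uniformly. So $\Psi$ is a random element of $\mathcal H(\mathcal D)$, the space of holomorphic functions with the topology of locally uniform convergence.

**Theorem** (Koehler–Leung [KL, Theorem 3.3]). *The mean $\mathbb Ep_n$ has no zeros in $\mathcal D$, and $F_n:=p_n/\mathbb Ep_n$ converges in law to $\Psi$ in $\mathcal H(\mathcal D)$. In particular, $F_n(\alpha,\cdot)\Rightarrow\Psi(\alpha,\cdot)$ in $\mathcal H(\mathbb C\setminus\Sigma_\alpha)$ for each $|\alpha|\le1$.*

### Previous work

For the determinant ($\alpha=-1$), limits of this type were proved by Bordenave, Chafaï and García-Zelada [BCG] for i.i.d. matrices, and by François and García-Zelada [FG] for the elliptic Ginibre ensemble, including the GUE. The related central limit theorem for analytic linear statistics of Wigner matrices is due to Bai and Yao [BY]. For the permanent ($\alpha=1$), Feng and Yao [FY] proved Fyodorov's conjecture [F] on the zeros for the GOE and GUE.

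To my knowledge, the only proof of the theorem above is that of [KL]. It expands $F_n$ in products of centred cycle weights, with ratios of Hermite polynomials as coefficients. I keep that elementary identity and the computation of the cycle variances, and reprove both.

### What is new

The contribution is a simpler proof. Both substantial parts of the argument in [KL] are replaced.

1. **The random part.** In [KL, Section 8], the entries are truncated, recentred and rescaled, and joint moments of all orders give a central limit theorem. A separate projection argument identifies each Taylor coefficient of the Wick exponential, and the coefficients are reassembled in Wasserstein distance. Here a single count (Lemma 2) gives both the exponential and the central limit theorem. Expanding in Walsh functions, which square to one, makes that count a Parseval computation. The only cutoff is to drop the tail of an orthonormal series.

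2. **The deterministic part.** In [KL, Lemmas 2.4, 2.6 and 7.1–7.4], convergence of the Hermite ratios uses the location of the Hermite zeros, a Riccati equation and normal families. Summing over degrees then uses a formula for the resolvent of a Jacobi matrix, its Chebyshev expansion and a tail bound. Here one inequality (Lemma 5) gives nonvanishing, convergence and summability together. It also gives mean-square error $O(n^{-2})$ in this step, where [KL, Proposition 7.8] states $o(1)$.

Several ideas are borrowed. That disconnected subgraph sums behave like Hermite polynomials in the connected ones goes back to Janson and Nowicki [JN, J]; see also [KR]. Reading a central limit theorem off a mean-one approximate exponential is McLeish's device [M]. The exponential weight in Lemma 5 follows Combes and Thomas [CT], and the tightness argument is standard [S, BCG].

No result of these papers is assumed. We use only textbook facts: completeness of the Walsh system, and the theorems of Lévy, Cramér–Wold, Montel and Prokhorov.

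## 2. Cycle sums in the Walsh basis

Every probability law on $\mathbb C$ is the law of a Borel function of a sequence of independent fair signs. Since only the law of $M_n$ matters, we may assume that
$$W_{ij}=\phi(\varepsilon_{ij1},\varepsilon_{ij2},\dots)\quad(i<j),\qquad W_{ii}=\psi(\varepsilon_{ii1},\varepsilon_{ii2},\dots),$$
where $\phi,\psi$ are fixed and the $\varepsilon_{ijt}$ ($1\le i\le j$, $t\ge1$) are independent fair signs.

Regard $(i,j,t)$ as an edge of colour $t$ joining $i$ and $j$; it is a loop if $i=j$. A *graph* $H$ is a finite set of such edges. Let $V(H)$ be the set of their endpoints, and let $\nu(H)=|V(H)|$. The letter $C$ always denotes a nonempty connected graph. The Walsh functions $\chi_H=\prod_{e\in H}\varepsilon_e$ form an orthonormal basis of $L^2$, and
$$\chi_H\chi_{H'}=\chi_{H\triangle H'}.$$

For a finite nonempty set $B$ of indices, define the centred cycle sum
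$$X_{\{i\}}=W_{ii},\qquad X_{\{i,j\}}=|W_{ij}|^2-1,\qquad X_B=\sum_{\pi\text{ cyclic on }B}\ \prod_{i\in B}W_{i,\pi(i)}\quad(|B|\ge3).$$

**Lemma 1.** *If $|B|=\ell$, then $\mathbb EX_B^2=\ell!\,\sigma_\ell^2$ and*
$$X_B=\sum_{C:\,V(C)=B}\hat X(C)\,\chi_C\quad\text{in }L^2 .$$
*The coefficients $\hat X(C)$ are real and invariant under increasing relabellings of the vertices.*

*Proof.* Reversing a cycle conjugates its product, so $X_B$ is real. The variance is immediate for $\ell\le2$. For $\ell\ge3$, a pair of cycles $(\pi,\pi')$ contributes to $\mathbb EX_B^2$ only if they use the same unordered pairs. The contribution is $1$ if $\pi'=\pi^{-1}$. If $\pi'=\pi$, it is $\theta^{e(\pi)}\bar\theta^{\,\ell-e(\pi)}$. The total is $(\ell-1)!\,(1+\rho_\ell)$.

A centred $L^2$ function of $W_{ij}$ expands over *nonempty* sets of edges joining $i$ and $j$. This settles the expansion for $\ell\le2$. For $\ell\ge3$, multiply the expansions of the independent factors around a cycle. Only connected graphs with vertex set $B$ appear. Invariance holds because $\phi$ and $\psi$ do not depend on the indices. ∎

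For any sequence $w$, define
$$E_k=\sum_{\{B_1,\dots,B_k\}}\ \prod_{i=1}^k w_{|B_i|}\,n^{-|B_i|/2}X_{B_i},\qquad S_n(w)=E_1,\qquad Z_n(w)=\sum_{k\ge0}E_k .$$
The first sum is over unordered families of $k$ disjoint nonempty subsets of $[n]$, and $E_0=1$. Note that $S_n(w)$ is linear in $w$, and real when $w$ is real.

From now on graphs have their vertices in $[n]$. Put $a(C)=w_{\nu(C)}n^{-\nu(C)/2}\hat X(C)$, and let $a(H)$ be the product of $a(C)$ over the components $C$ of $H$. Lemma 1 gives
$$E_k=\sum_{H\text{ with }k\text{ components}}a(H)\chi_H. \tag{2}$$
Write $\lambda_m=n(n-1)\cdots(n-m+1)/n^m$. Then $0\le\lambda_m\le1$, and $\lambda_m\to1$ as $n\to\infty$ for fixed $m$. If $\|w\|<\infty$, Lemma 1 also gives
$$\sum_C|a(C)|^2=\sum_\ell\lambda_\ell\sigma_\ell^2|w_\ell|^2\le\|w\|^2,\qquad c_n:=\sum_Ca(C)^2=\sum_\ell\lambda_\ell\sigma_\ell^2w_\ell^2\to c(w). \tag{3}$$
By (2), the $E_k$ are orthogonal, and Parseval's identity yields
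$$\mathbb E|E_k|^2\le\frac{\|w\|^{2k}}{k!},\qquad \mathbb EZ_n(w)=1,\qquad \mathbb E|Z_n(w)|^2\le e^{\|w\|^2}. \tag{4}$$

Section 3 finds the limit of $Z_n(w)$. Section 4 shows that $F_n(s)$ is close to $Z_n(w^s)$.

## 3. The random recurrence

**Lemma 2.** *Fix $w$ with $\|w\|<\infty$, and fix $k\ge1$. Then*
$$R_n:=E_1E_k-(k+1)E_{k+1}-c_nE_{k-1}\to0\quad\text{in }L^1 .$$

*Proof.* We first drop a tail. Fix $L$, and replace $a(C)$ by $0$ whenever $C$ has more than $L$ vertices or uses a colour above $L$. Redefine $a(H)$, the sums (2) and $c_n=\sum_C a(C)^2$ accordingly. By relabelling invariance, the discarded part of $\sum_C|a(C)|^2$ is at most
$$\eta_L^2:=\sum_{\ell\ge1}\frac{|w_\ell|^2}{\ell!}\sum_{\substack{C\text{ discarded}\\V(C)=[\ell]}}\hat X(C)^2 .$$
This does not depend on $n$. It tends to $0$ as $L\to\infty$, because the same sum over all $C$ equals $\|w\|^2$.

The replacement changes $c_n$ by at most $\eta_L^2$. It changes $E_j$, $j\ge1$, by at most $\eta_L\|w\|^{j-1}$ in $L^2$, since every lost graph has a discarded component. By Cauchy–Schwarz it changes $R_n$ by $O(\eta_L)$ in $L^1$, uniformly in $n$. So it suffices to prove the lemma after the replacement, with $L$ fixed.

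Now all graphs that occur have boundedly many vertices and colours. Each vertex set therefore carries $O(1)$ of them, and $a(H)=O(n^{-\nu(H)/2})$. Implied constants may depend on everything except $n$ and the graphs. We claim that
$$\text{the coefficient of }\chi_H\text{ in }R_n\text{ is }O\bigl(n^{-(\nu(H)+1)/2}\bigr). \tag{5}$$
There are $O(n^h)$ graphs with $h$ vertices, so (5) and Parseval give $\mathbb E|R_n|^2=O(1/n)$, as required.

To prove (5), write
$$E_1E_k=\sum_{C,\Gamma}a(C)\,a(\Gamma)\,\chi_{C\triangle\Gamma},$$
where $\Gamma$ has $k$ components. Put $H=C\triangle\Gamma$. There are three kinds of pairs.

*(i) $C$ and $\Gamma$ share no vertex.* These pairs sum to $(k+1)E_{k+1}$, since $C$ can be any of the $k+1$ components of $H$.

*(ii) $C$ is a component of $\Gamma$.* The term is $a(C)^2a(H)\chi_H$, where $H$ has $k-1$ components and shares no vertex with $C$. Without this last restriction the sum would be $c_nE_{k-1}$. For a given $H$, the restriction omits $O(n^{\ell-1})$ graphs $C$ with $\ell$ vertices, each with $a(C)^2=O(n^{-\ell})$. So it alters the coefficient of $\chi_H$ by $O(n^{-\nu(H)/2-1})$.

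*(iii) $C$ and $\Gamma$ share a vertex, but $C$ is not a component of $\Gamma$.* Then some shared vertex lies in $V(H)$. Otherwise $C$ and $\Gamma$ would have the same edges at every shared vertex, so neighbours of shared vertices would be shared. As $C$ is connected, it would be a component of $\Gamma$.

Let $j$ be the number of vertices of $C\cup\Gamma$ outside $V(H)$. Each of these is shared too, since all its edges cancel. Hence
$$\nu(C)+\nu(\Gamma)\ge\nu(H)+1+2j .$$
For given $H$ and $j$ there are $O(n^j)$ pairs, each of weight $O(n^{-(\nu(H)+1+2j)/2})$. Summing over the boundedly many $j$ proves (5). ∎

**Proposition 3.** *Jointly for any finitely many sequences $w$ with $\|w\|<\infty$,*
$$Z_n(w)\Rightarrow\exp\bigl(G(w)-\tfrac12c(w)\bigr).$$

*Proof.* Fix $w$ and put $c=c(w)$. Define polynomials $h_k$ by $e^{tx-ct^2/2}=\sum_kh_k(x)t^k$. Then $h_0=1$ and $h_1=x$, and differentiating in $t$ gives
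$$xh_k=(k+1)h_{k+1}+c\,h_{k-1}.$$
By Lemma 2 and (3), the $E_k$ satisfy the same recurrence with $x=E_1$, up to errors that tend to $0$ in probability. By (4), $E_1$ is bounded in probability. Induction gives $E_k-h_k(E_1)\to0$ in probability for each $k$.

We may sum over $k$. Indeed, the tails of $\sum_kE_k$ are small in $L^2$ uniformly in $n$, by (4). Also $\sum_kh_k(x)$ converges to $e^{x-c/2}$ uniformly on bounded sets. Therefore
$$Z_n(w)-\exp\bigl(S_n(w)-\tfrac12c(w)\bigr)\to0\quad\text{in probability}. \tag{6}$$

Now let $w$ be real and apply (6) to $iw$. The exponential becomes $e^{iS_n(w)+\|w\|^2/2}$, which has constant modulus. The difference in (6) is then bounded in $L^2$ by (4), so it tends to $0$ in $L^1$. Since $\mathbb EZ_n(iw)=1$, we get
$$\mathbb Ee^{iS_n(w)}\to e^{-\|w\|^2/2}=\mathbb Ee^{iG(w)} .$$
Both $S_n$ and $G$ are linear in $w$. By the theorems of Lévy and Cramér–Wold, $S_n(w)\Rightarrow G(w)$ jointly for finitely many real $w$. Taking real and imaginary parts extends this to complex $w$. Now (6) finishes the proof. ∎

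## 4. The deterministic recurrence

Fix $s=(\alpha,z)\in\mathcal D$ and let $u=g(s)$. Since $|\alpha u|<1$ and $|\alpha u^2|<1$, we can choose $r$ with
$$\max(|\alpha|,|\alpha u|)<r<1/|u|. \tag{7}$$

Let $P_k$ be the total weight of the partitions of a $k$-set into singletons and pairs, where a singleton has weight $z$ and a pair has weight $\alpha/n$. Considering the block of the last element gives
$$P_0=1,\qquad P_1=z,\qquad P_{k+1}=zP_k+\frac{\alpha k}{n}P_{k-1}. \tag{8}$$
Let $q_m$ be the part of $Z_n(w(\alpha,1))$ that comes from families covering exactly $m$ indices. Equivalently, $q_m=\sum_{\nu(H)=m}a(H)\chi_H$ for $w=w(\alpha,1)$. The $q_m$ are orthogonal, $q_0=1$, and
$$Z_n(w(\alpha,t))=\sum_{m=0}^nq_mt^m\qquad(t\in\mathbb C). \tag{9}$$

**Lemma 4.** *We have $p_n(s)=\sum_{m=0}^nP_{n-m}\,q_m$, and hence $\mathbb Ep_n(s)=P_n$. Moreover,*
$$\mathbb E|q_m|^2\le K\lambda_mr^{2m},\qquad K:=\exp\bigl(\|w(\alpha,1/r)\|^2\bigr)<\infty .$$

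*Proof.* Group permutations by the partition of $[n]$ into their cycles. Then $p_n$ is a sum over set partitions, in which a block $B$ of size $\ell$ contributes the factor
$$(-1)^\ell\alpha^{\ell-1}n^{-\ell/2}X_B+\Bigl(z\,\mathbf 1_{\ell=1}+\frac\alpha n\,\mathbf 1_{\ell=2}\Bigr).$$
Expand the product, and fix the family of blocks at which the first term is chosen. If it covers $m$ indices, the sum over the remaining blocks is $P_{n-m}$. This proves the identity, which is the matching resummation of [KL].

The constant $K$ is finite because $|\alpha|<r$. By Parseval and relabelling invariance,
$$\mathbb E|q_m|^2=\binom nm n^{-m}\sum_{V(H)=[m]}\bigl|n^{m/2}a(H)\bigr|^2=\lambda_mb_m,$$
where $b_m$ does not depend on $n$. By (9) with $t=1/r$, and by (4), we have $\lambda_mb_mr^{-2m}\le K$ for all $n\ge m$. Letting $n\to\infty$ gives $b_m\le Kr^{2m}$. ∎

It remains to compare $P_{n-m}/P_n$ with $u^m$. The weights $\lambda_mr^{2m}$ from Lemma 4 are exactly those that make the two shifts in (8) adjoint, up to a scalar.

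**Lemma 5.** *Let $\delta=(1-|\alpha u|/r)(1/|u|-r)>0$. Then $P_n\ne0$, and*
$$\sum_{m=1}^n\lambda_mr^{2m}\Bigl|\frac{P_{n-m}}{P_n}-u^m\Bigr|^2\le\frac{K'}{n^2},\qquad K':=\frac{|\alpha u|^2}{\delta^2}\sum_{m\ge1}m^2(r|u|)^{2m}<\infty .$$

*Proof.* In this proof, norms refer to the inner product $\langle x,y\rangle=\sum_{m=1}^n\lambda_mr^{2m}x_m\bar y_m$ on $\mathbb C^n$. Set $x_0=x_{n+1}=0$, and let $(Tx)_m=x_{m-1}$. Since $\lambda_{m+1}=(1-m/n)\lambda_m$,
$$\|T\|\le r,\qquad (T^*x)_m=r^2(1-m/n)\,x_{m+1}.$$
Thus $A=zI-T+\alpha r^{-2}T^*$ acts by
$$(Ax)_m=zx_m-x_{m-1}+\alpha(1-m/n)\,x_{m+1}.$$

Let $\|x\|=1$ and write $\langle Tx,x\rangle=r\omega$, so that $|\omega|\le1$. Since $z=1/u-\alpha u$,
$$\langle Ax,x\rangle=z-r\omega+\frac{\alpha\bar\omega}r=\Bigl(\frac1u-r\omega\Bigr)-\frac{\alpha u}r\Bigl(r-\frac{\bar\omega}u\Bigr).$$
The first bracket is at least as large in modulus as the second, because
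$$\Bigl|\frac1u-r\omega\Bigr|^2-\Bigl|r-\frac{\bar\omega}u\Bigr|^2=(|u|^{-2}-r^2)(1-|\omega|^2)\ge0 .$$
Its modulus is also at least $1/|u|-r$. Hence $|\langle Ax,x\rangle|\ge\delta$, and Cauchy–Schwarz gives
$$\|Ax\|\ge\delta\|x\|\qquad\text{for all }x\in\mathbb C^n. \tag{10}$$

If $P_n=0$, then by (8) the vector $x_m=P_{n-m}$ satisfies $Ax=0$ and $x_n=1$. This contradicts (10), so $P_n\ne0$.

Now put $d_m=P_{n-m}/P_n-u^m$, which vanishes at $m=0$. By (8) and the identity $zu-1+\alpha u^2=0$,
$$(Ad)_m=\frac mn\,\alpha u^{m+1}\qquad(1\le m\le n).$$
Apply (10) to $d$ and use $\lambda_m\le1$. ∎

## 5. Proof of the theorem

By Lemmas 4 and 5, $\mathbb Ep_n$ has no zeros in $\mathcal D$, so $F_n\in\mathcal H(\mathcal D)$. The same lemmas, (9) and orthogonality of the $q_m$ give
$$\mathbb E|F_n(s)-Z_n(w^s)|^2=\sum_{m=1}^n\Bigl|\frac{P_{n-m}}{P_n}-u^m\Bigr|^2\,\mathbb E|q_m|^2\le\frac{KK'}{n^2}. \tag{11}$$
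By Proposition 3, the finite-dimensional distributions of $F_n$ therefore converge to those of $\Psi$.

It remains to check tightness. A number $r$ that satisfies (7) at one point also satisfies it nearby, and $K,K'$ are continuous in $s$ for fixed $r$. So (4) and (11) show that $\sup_n\mathbb E|F_n(s)|^2$ is locally bounded on $\mathcal D$.

Let $\mathcal K\subset\mathcal D$ be compact, with a compact neighbourhood $\mathcal K'\subset\mathcal D$. The mean-value inequality on polydiscs gives
$$\sup_{\mathcal K}|f|^2\le \mathrm{const}\cdot\int_{\mathcal K'}|f|^2\qquad(f\in\mathcal H(\mathcal D)). \tag{12}$$
Hence $\sup_n\mathbb E\sup_{\mathcal K}|F_n|^2<\infty$. Markov's inequality along a compact exhaustion, together with Montel's theorem, shows that $(F_n)$ is tight in $\mathcal H(\mathcal D)$.

Finite-dimensional distributions determine a law on this Polish space, so Prokhorov's theorem gives $F_n\Rightarrow\Psi$. Restriction to a fixed $\alpha$ is continuous, which gives the last assertion. ∎

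**Remark (Wasserstein convergence).** The quadratic Wasserstein version [KL, Proposition 3.5] also follows. By Skorokhod's representation theorem, take copies with $F_n\to\Psi$ almost surely. By (4) and (11),
$$\limsup_n\mathbb E|F_n(s)|^2\le e^{\|w^s\|^2}=\mathbb E|\Psi(s)|^2 .$$
Fatou's lemma applied to $2|F_n|^2+2|\Psi|^2-|F_n-\Psi|^2$ then gives $\mathbb E|F_n(s)-\Psi(s)|^2\to0$ for each $s$. These expectations are locally bounded in $s$, uniformly in $n$. Bounded convergence and (12) yield $\mathbb E\sup_{\mathcal K}|F_n-\Psi|^2\to0$ for every compact $\mathcal K\subset\mathcal D$.
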